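# Exact pair correlations and spectral compressibility of real eigenvalues in non-Hermitian random matrices with Kramers degeneracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Five symmetry classes of non-Hermitian random matrices have real eigenvalues with characteristic level statistics. In the two classes whose eigenvalues are Kramers degenerate, AI + $\eta_-$ and AII + $\eta_+$, these statistics have been known only numerically. Here, we derive the large-size pair correlation function of the real eigenvalues in the Gaussian ensembles of both classes, in terms of Dawson's function and related integrals. In class AI + $\eta_-$, the spectral compressibility is $\chi=2\sqrt2-9/4$, and correlations decay as the inverse sixth power of the distance. This separates the class from the real Ginibre ensemble, which it closely resembles numerically. In class AII + $\eta_+$, we express $\chi\approx1.115$ as an elliptic integral and prove that it exceeds the Poisson value. The level attraction in this class is long ranged: the pair correlation function behaves as $1+1/(4\pi^2s^2)$ at a large unfolded distance $s$.

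## I. Introduction

Spectral correlations of random matrices are the standard reference for quantum chaos. For non-Hermitian matrices, they are organized by a 38-fold symmetry classification [1]. Generic complex eigenvalues are sensitive only to transposition symmetry [2], whereas time-reversal symmetry (TRS) and pseudo-Hermiticity (pH) matter near the real axis.

Xiao, Kawabata, Luo, Ohtsuki, and Shindou [3] identified five classes that have real eigenvalues, and found numerically that each has its own level statistics. They observed that the number variance is linear in the mean number of levels, with a class-dependent slope $\chi$. Two of their findings call for an explanation. Classes AI and AI + $\eta_-$ are almost indistinguishable, with $\chi\approx0.59$ and $0.58$. Class AII + $\eta_+$ has $\chi\approx1.11$, which exceeds the value for independent levels and led them to infer a level attraction.

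Exact correlation functions are available when the eigenvalues form a Pfaffian process. This is the case in class AI, the real Ginibre ensemble [4,5], and in the Wilson–Dirac model of class A + $\eta$ [6]. Class AI + $\eta_-$ consists of the skew-Hamiltonian matrices, whose real eigenvalues were studied numerically by Beenakker *et al.* as a model of fermion-parity switches [7]. Recently, joint eigenvalue densities and bulk pair correlations were obtained in classes AI$^\dagger$ and AII$^\dagger$ [8,9]. Those results concern complex eigenvalues. To our knowledge, no correlation function of real eigenvalues has been computed in class AI + $\eta_-$ or AII + $\eta_+$.

In this paper, we derive the pair correlation function and the compressibility in both classes (Table I). We regard a real eigenvalue as a zero crossing of a parametric Hermitian level, a setting that goes back to Simons and Altshuler [10]. We count the crossings by the Kac–Rice formula, which Fyodorov has applied to non-Hermitian matrices [11]. In the two Kramers classes, its Jacobian contains the fourth power of a Pfaffian. The duality for characteristic polynomials [12] then reduces the problem to $8\times8$ matrices, and the remaining integrals can be evaluated.

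**Table I.** Pair correlation function $g$ at unfolded distance $s$, and spectral compressibility $\chi$. The first row is known [4,5]. The other two rows are derived here, with $\Upsilon$ given by Eq. (9).

| class | $g$ for $s\to0$ | $g-1$ for $s\to\infty$ | $\chi$ | numerical $\chi$ [3] |
|---|---|---|---|---|
| AI | $\pi s$ | Gaussian decay | $2-\sqrt2\approx0.586$ | 0.59 |
| AI + $\eta_-$ | $\pi^3s/12$ | $32/(\pi^9s^6)$ | $2\sqrt2-\frac94\approx0.578$ | 0.58 |
| AII + $\eta_+$ | $\pi^3s/3$ | $1/(4\pi^2s^2)$ | $\frac{9\sqrt2}4-\frac52+\frac\Upsilon8\approx1.115$ | 1.11 |

This paper is organized as follows. In Sec. II, we define the ensembles, state the results, and reduce both classes to a common finite-dimensional integral. We evaluate it for class AI + $\eta_-$ in Sec. III and for class AII + $\eta_+$ in Sec. IV. Section V concludes. The appendices contain the large-size estimates and the elementary integrations.

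## II. Random matrices

### A. Non-Hermitian symmetry classes

We use the Gaussian ensembles of Ref. [3], with matrix size $N=2n$, and write $H=\eta^{-1}A$.

- In class AI + $\eta_-$ (the *antisymmetric case*), $A$ is a real antisymmetric $N\times N$ matrix and $\eta=i\sigma_y\otimes1_n$.
- In class AII + $\eta_+$ (the *quaternion case*), $n$ is even, $A$ is an $n\times n$ quaternion Hermitian matrix, and $\eta=\mathrm{diag}(1_{n/2},-1_{n/2})$.

Let $\mathcal S$ be the real vector space of the matrices $A$. Its norm is $\|A\|^2=\frac12\mathrm{Tr}A^\dagger A$, where the trace is taken in the $N$-dimensional complex representation. The probability density is

$$p(H)\propto e^{-\frac12\mathrm{Tr}H^\dagger H}=e^{-\|A\|^2}.\tag{1}$$

In the quaternion case, $\mathrm{Pf}A$ denotes the Moore determinant, which is the Pfaffian of $(1_n\otimes i\sigma_y)A$. In both cases, $\det(H-x)=\mathrm{Pf}(A-x\eta)^2$. We count each Kramers pair once, so the levels are the real zeros of $\mathrm{Pf}(A-x\eta)$. These zeros are almost surely simple, because the discriminant does not vanish identically.

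### B. Level statistics of real eigenvalues

Let $R_1$ and $R_2$ be the one- and two-point correlation functions of the levels. We prove that they are bounded on compact sets, uniformly in $n$, and that for fixed $x$ and $x_1\ne x_2$,

$$\lim_{n\to\infty}R_1(x)=\rho,\qquad \lim_{n\to\infty}R_2(x_1,x_2)=\rho^2g(k),\qquad k=|x_1-x_2|.\tag{2}$$

The density is $\rho=2\pi^{-3/2}$ in class AI + $\eta_-$ and $\rho=\pi^{-3/2}$ in class AII + $\eta_+$. The unfolded distance is $s=\rho k$.

Throughout, $\kappa=k^2$. We define

$$d(k)=\int_0^1e^{-\kappa(1-\lambda^2)}d\lambda,\qquad D=kd,\qquad I(k)=2e^{\kappa}\int_k^\infty e^{-y^2}d(y)\,dy,\tag{3}$$

so that $D$ is Dawson's function. With $h(y)=e^{-y^2/2}\int_0^ye^{-u^2/2}du$, we also define

$$U(k)=\int_0^{\pi/2}h(k\sin\alpha)\,d\alpha,\qquad V(k)=\int_0^{\pi/2}h(k\sin\alpha)\cos^2\!\alpha\,d\alpha.\tag{4}$$

Our main result is that in class AI + $\eta_-$,

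$$\boxed{g=1-\tfrac14(D'+d)-\tfrac12d^2-\tfrac12d'I,}\tag{5}$$

and in class AII + $\eta_+$,

$$\boxed{g=1-d^2+2DI+\frac{3(1-d)U}{2k}+D(U-2V)-2I\,[\kappa(U-V)+V].}\tag{6}$$

Primes denote derivatives in $k$. The asymptotic forms are listed in Table I.

Consider a fixed window on the real axis whose limiting mean number of levels is $\bar n$. By Eq. (2) and dominated convergence, the variance of the number of levels tends to

$$\Sigma_2(\bar n)=\bar n+2\int_0^{\bar n}(\bar n-s)\,[g(s/\rho)-1]\,ds.\tag{7}$$

The compressibility $\chi=\lim_{\bar n\to\infty}d\Sigma_2/d\bar n$ is therefore $1+2\rho\int_0^\infty(g-1)\,dk$. We obtain

$$\chi_{\mathrm{AI}+\eta_-}=2\sqrt2-\frac94,\qquad \chi_{\mathrm{AII}+\eta_+}=\frac{9\sqrt2}{4}-\frac52+\frac\Upsilon8>1,\tag{8}$$

$$\Upsilon=\int_0^1\left(\frac{3}{\sqrt{1+c}}+\frac1{1+\sqrt{1+c}}\right)\frac{du}{\sqrt c}\approx3.464,\qquad c=\frac{1+u^2}2.\tag{9}$$

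In class AII + $\eta_+$, the slow decay of $g-1$ gives a logarithmic correction to the linear law:

$$\Sigma_2=\chi\bar n-\frac{\log\bar n}{2\pi^2}+O(1).\tag{10}$$

### C. Effective small matrix analysis

#### 1. Counting the real eigenvalues

We use the Kac–Rice formula [13] in the following form. Suppose that a smooth Gaussian field has a nondegenerate one-point law and almost surely nondegenerate zeros. Then the intensity of its zeros is its probability density at zero, multiplied by the conditional mean of the absolute Jacobian.

We say that a subspace has *rank* $j$ if it has real dimension $2j$ in the antisymmetric case, or quaternion dimension $j$ in the quaternion case. At a level $x$, the kernel $L$ of $A-x\eta$ has rank one. Such subspaces form a manifold of dimension $4n-4$.

Let $\mathcal S_L\subset\mathcal S$ be the orthogonal complement of the matrices supported on $L^\perp$, and let $P_L$ project onto it. Its dimension is $4n-3$. The levels correspond to the zeros $(x,L)$ of the field $P_L(A-x\eta)$.

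At a zero, the differential is block triangular. Its determinant is a constant times $v\,\mathrm{Pf}(X)^4$. Here, $v$ is the single real entry of the compression of $\eta$ to $L$, and $X$ is the compression of $A-x\eta$ to $L^\perp$. Since $\|P_L\eta\|^2=2-v^2$,

$$R_1(x)=C_n\left\langle|v|\,e^{-x^2(2-v^2)}\,\mathrm{Pf}(X)^4\right\rangle,\tag{11}$$

where $L$ is uniformly distributed and $C_n$ is independent of $x$.

Put $M_4=\langle\mathrm{Pf}(A)^4\rangle$ for rank $n-1$. By the coarea formula, $C_nM_4$ is the limit of $(2\epsilon)^{-1}\mathrm{Prob}(A\text{ has a singular value below }\epsilon)$ as $\epsilon\to0$. The classical densities at the origin [14] show that this is asymptotic to $2\sqrt n/\pi$ in the antisymmetric case and to $\sqrt n/\pi$ in the quaternion case. Also, $\langle|v|\rangle\sim(\pi n)^{-1/2}$. This gives $R_1(0)\to\rho$.

Now take two levels $x_2=x_1+k$, with kernels $L_1$ and $L_2$. Put $K=L_1+L_2$ and $W=K^\perp$, and let subscripts $K$ and $W$ denote compressions. Let $c_1,c_2$ be the principal cosines between the kernels. In the quaternion case, $c_1=c_2=c$, and we choose the phases so that the overlap is real. Define

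$$\ell_i=\frac1{1-c_i^2},\qquad P=\ell_1\ell_2,\qquad w=\ell_1+\ell_2-1,\qquad r=c_1c_2,\tag{12}$$

so that $1-r^2=w/P$. For independent uniform kernels, the cosines have the Jacobi law [15] $2n^2(1+o(1))P^{2-n}d\nu$. The factor $1+o(1)$ is independent of the cosines, and

$$d\nu=\begin{cases}|c_1^2-c_2^2|\sqrt P\,dc_1dc_2&\text{(antisymmetric)},\\ 2c^2(1-c^2)\,d(c^2)&\text{(quaternion)}.\end{cases}\tag{13}$$

The spaces $\mathcal S_{L_1}$ and $\mathcal S_{L_2}$ intersect in four dimensions. Let $P_\cap$ project onto the intersection. Four of the equations for the two kernels then contain no randomness. They read $kP_\cap\eta=0$, or equivalently $L_1\perp\eta L_2$. This condition is transversal, because $L_1$ can be moved toward $\eta L_2$.

We apply the Kac–Rice formula on the resulting submanifold, where the remaining equations are nondegenerate. The nonzero principal angles between $\mathcal S_{L_1}$ and $\mathcal S_{L_2}$ have cosines $c_1$ and $c_2$, each $2n-4$ times, and $r$ once. The product of their sines is $P^{2-n}\sqrt{1-r^2}$. Hence

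$$R_2=\frac{\pi^2C_n^2}{\kappa^2}\left\langle\delta^{(4)}(P_\cap\eta)\,\frac{P^{n-2}\,|v_1v_2|}{\sqrt{1-r^2}}\,e^{-\|A_*\|^2}\,\mathrm{Pf}(X_1)^4\,\mathrm{Pf}(X_2)^4\right\rangle.\tag{14}$$

In this average, $A=A_*+A_W$. The block $A_W$ is Gaussian. The matrix $A_*$ has zero $W$ block and is fixed by $A=x_i\eta$ on $L_i$.

Since $\eta$ is an isometry, the restriction of $A$ to $K$ has squared norm $x_1^2+x_2^2+\kappa(w-1)/2$. Therefore

$$\|A_*\|^2=2(x_1^2+x_2^2)+\kappa(w-1)-\|A_K\|^2\ \ge\ \tfrac12\kappa(w-1).\tag{15}$$

By invariance, we may fix the kernels and rotate $\eta$ with the Haar measure. The six-dimensional block $\eta_K$ then has the matrix beta density [15,16], proportional to $\prod_{j=1}^2(1-\xi_j^2)^{n-n_0}$. Here $\xi_j$ are its two singular values, and $n_0=4$ (antisymmetric) or $3$ (quaternion). Thus, the density of $\sqrt n\,\eta_K$ tends to $\pi^{-3}e^{-\|\cdot\|^2}$ and is bounded by a constant times $e^{-\|\cdot\|^2/2}$.

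Let $e_i\in\mathcal S$ be the unit matrix supported on the complement of $L_i$ in $K$, with signs chosen so that $e_1\cdot e_2=r$. On the constraint, $\eta_K=(ae_1-be_2)/\sqrt n$ with real $a,b$. Then $|v_1v_2|=|ab|/(nP)$, and the average of the delta function becomes

$$\pi^{-3}n^2\sqrt{1-r^2}\,e^{-\Gamma}\,da\,db,\qquad \Gamma=a^2+b^2-2rab.\tag{16}$$

Each $X_i$ is the matrix $A_W-x_i\eta_W$ with a border of rank one. The two matrices, extended by zero on their kernels, differ by $k\eta$, and this determines the borders:

- The corner entries of $X_1$ and $X_2$ are $ka/\sqrt n$ and $kb/\sqrt n$.
- The $j$th border columns of $X_1$ and $X_2$ have the limiting Gram matrix $\kappa\ell_j\left(\begin{smallmatrix}1&c_j\\c_j&1\end{smallmatrix}\right)$. Columns with different $j$ become orthogonal. In the quaternion case, there is only one column.

The second statement uses that $\eta$ maps $K$ into $W$ isometrically as $n\to\infty$. In the same limit, $A_K\to0$.

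#### 2. Reduction to $8\times8$ matrices

Write all matrices in their antisymmetric representation. Let $\Omega$ be the identity (antisymmetric case) or $1\otimes i\sigma_y$ (quaternion case) on $W$. The entries of $A_W$ have covariance $\frac12(\Omega_{ik}\Omega_{jl}-\Omega_{il}\Omega_{jk})$.

For fixed matrices $S_1,\dots,S_m$, we have

$$\Big\langle\prod_{\alpha=1}^m\mathrm{Pf}(S_\alpha+A_W)\Big\rangle=\Big\langle\mathrm{Pf}\Big(\bigoplus_\alpha S_\alpha+iQ\otimes\Omega\Big)\Big\rangle_Q.\tag{17}$$

Here, $Q$ is a real $m\times m$ matrix with density proportional to $e^{-\frac12\mathrm{Tr}Q^TQ}$. It is antisymmetric in the antisymmetric case and symmetric in the quaternion case. To verify Eq. (17), write the Pfaffians as Grassmann integrals. The Gaussian average on either side gives $\exp[-\frac18\sum_{\alpha\beta}(\psi_\alpha^T\Omega\psi_\beta)^2]$.

Let $\mathsf Q$ be the anti-Hermitian matrix $Q$ or $iQ$, respectively. We take $m=8$ and $Z=\mathrm{diag}(x_11_4,x_21_4)$. Split $W=W_0\oplus W_1$, where $W_1=(K+\eta K)^\perp$. The space $W_1$ is invariant under $\eta$ and orthogonal to the borders. It contributes the factor

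$$[\det(\mathsf Q+Z)\det(\mathsf Q-Z)]^{(n-4)/2}.$$

The rest of Eq. (17) is a Pfaffian of fixed size.

By Laplace's method (Appendix A), $\mathsf Q/\sqrt n$ concentrates on the matrices $q$ with $q^2=-1$ and $\mathrm{Tr}\,q=0$, and is uniformly distributed there. The above factor, divided by $\det\mathsf Q^{\,n-4}$, tends to

$$e^{-\frac12\mathrm{Tr}(qZ)^2}=e^{2(x_1^2+x_2^2)-\kappa\tau},\qquad\tau=\tfrac12\mathrm{Tr}\,q_{12}^\dagger q_{12},\tag{18}$$

where $q_{12}$ is the off-diagonal $4\times4$ block. The first term in the exponent cancels the corresponding term of Eq. (15). The same calculation with $m=4$ cancels the Gaussian factor in Eq. (11), so $R_1(x)\to\rho$ for every $x$.

Put $\mu=\sqrt{1-\lambda^2}$ and $q_\lambda=\left(\begin{smallmatrix}\lambda&\mu\\\mu&-\lambda\end{smallmatrix}\right)$. Up to $O(4)\times O(4)$, the matrix $q$ is a direct sum of two blocks $i\sigma_y\otimes q_{\lambda_j}$ (antisymmetric case) or four blocks $iq_{\lambda_j}$ (quaternion case). The radial measures are again of Jacobi type:

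$$\begin{aligned}&(\lambda_1^2-\lambda_2^2)^2\,d^2\lambda\ \text{ on }[0,1]^2,&&\tau=\textstyle\sum_j\mu_j^2&&\text{(antisymmetric)},\\ &|\Delta(\lambda)|\textstyle\prod_j\mu_j^{-1}\,d^4\lambda\ \text{ on }[-1,1]^4,&&\tau=\tfrac12\textstyle\sum_j\mu_j^2&&\text{(quaternion)},\end{aligned}\tag{19}$$

where $\Delta$ is the Vandermonde determinant.

In the fixed-size Pfaffian, we take the Schur complement of $W_0$. Let $\Lambda=\mathrm{diag}(a1_4,b1_4)$, and let $q^{(j)}$ be $q$ with its off-diagonal blocks multiplied by $c_j$. To leading order, the Pfaffian is $\det\mathsf Q^2\,(\kappa/n)^4$ times

$$\mathrm{Pf}\begin{pmatrix}ik\ell_1q^{(1)}&\Lambda\\-\Lambda&ik\ell_2q^{(2)}\end{pmatrix}\qquad\text{or}\qquad\det(\Lambda+k\ell q^{(1)}),$$

respectively. These expressions factorize over the blocks of $q$. With $y=k\lambda$, one block contributes

$$\begin{aligned}a^2b^2+\kappa P[\lambda^2(a^2+b^2)+2rab\mu^2]+\kappa^2P^2\textstyle\prod_{i}(\lambda^2+c_i^2\mu^2)&=P(y^2+t_1^2)(y^2+t_2^2),\\ ab+ik\ell\lambda(b-a)+\kappa\ell^2(\lambda^2+c^2\mu^2)&=\ell(y+it_1)(y+it_2),\end{aligned}$$

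respectively. The real numbers $t_1,t_2$ are defined by

$$t_1^2+t_2^2=\sigma\equiv\Gamma+\kappa(w-1),\qquad -t_1t_2=z\equiv\frac{ab+\kappa Pr}{\sqrt P},\tag{20}$$

with $t_1+t_2=b-a$ in the quaternion case. The product over the blocks is $P^2\Pi$, where

$$\Pi=\prod_{j=1}^2(y_j^2+t_1^2)(y_j^2+t_2^2)\qquad\text{or}\qquad\Pi=\prod_{j=1}^4(y_j+it_1)(y_j+it_2).$$

Let $M_8=\langle\mathrm{Pf}(A)^8\rangle$ for rank $n-2$. Collecting all factors, we obtain

$$g(k)=2\kappa^2\Big(\lim_{n\to\infty}\frac{M_8}{M_4^2}\Big)\int P\,d\nu\int da\,db\,|ab|\,e^{-\sigma}\left\langle e^{-\kappa\tau}\Pi\right\rangle_q.\tag{21}$$

Appendix A justifies the limit under the integrals and shows that $g(\infty)=1$. We may therefore drop $k$-independent constants from now on.

#### 3. Integration rules

Put $E=t^2$, $\gamma=e^{-t^2}$, and $\phi=\sqrt\pi(\mathrm{erf}\,t-\frac12)$. For polynomials $f(E)$, define linear operations $\bar f$, $\mathsf Tf$, and $\mathsf Sf$ by $\bar1=1$, $\mathsf T1=0$, $\mathsf S1=\frac12$, and

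$$\overline{E^{j+1}}=(j+\tfrac12)\overline{E^j},\qquad\mathsf TE^{j+1}=\tfrac12E^j+(j+\tfrac12)\mathsf TE^j,\qquad\mathsf SE^{j+1}=\tfrac12E^{j+1}+(j+1)\mathsf SE^j.$$

Integration by parts gives

$$\begin{aligned}&\int_t^\infty t'f\gamma\,dt'=\gamma\,\mathsf Sf,\qquad \mathsf Kf\equiv\int_0^\infty\mathrm{sgn}(t-t')f\gamma\,dt'=\bar f\phi-2t\gamma\,\mathsf Tf,\\ &[\![f]\!]\equiv\int_0^1f(-\kappa\lambda^2)\,e^{-\kappa(1-\lambda^2)}d\lambda=\bar fd-(\mathsf Tf)(-\kappa).\end{aligned}\tag{22}$$

We need the moments

$$\int_0^\infty t\gamma^2E^j\,dt=\frac{j!}{2^{j+2}},\qquad\int_0^\infty\gamma\phi f\,dt=2\int_0^\infty t\gamma^2\,\mathsf Tf\,dt,\tag{23}$$

and the functions

$$\mathcal A=-\int_0^\infty\frac{\gamma\phi\,dt}{\kappa+E},\qquad\mathcal B=\int_0^\infty\frac{2t\gamma^2dt}{\kappa+E},\qquad J=\mathcal A+d\,\mathcal B.$$

Differentiation and integration by parts give $(k\mathcal A)'=2\kappa\mathcal A-\mathcal B$ and $\mathcal B'=4k\mathcal B-2/k$. Together with $D'=1-2kD$, these imply $(kJ)'=2k(kJ)-2d$. Since $kJ$ vanishes at infinity, $J=I/k$.

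Finally, for polynomials $p$ and $f$, division by $\kappa+E$ gives

$$\int_0^\infty\frac{p\,\gamma\,\mathsf Kf}{\kappa+E}\,dt=-p(-\kappa)\left(\bar fJ-[\![f]\!]\,\mathcal B\right)+\text{polynomial in }\kappa.\tag{24}$$

The polynomial is obtained by applying Eq. (23) to the quotients.

## III. Class AI + $\eta_-$

Write $E_i=t_i^2$ and $\vartheta_i=\arctan(t_i/k)$. In Appendix B, we integrate Eq. (21) at fixed $t_1,t_2$. The result is

$$g\propto k\int_{t_1>t_2>0}\gamma_1\gamma_2\,\omega\,(E_1-E_2)\left\langle e^{-\kappa\tau}\Pi\right\rangle_q dt_1dt_2,\tag{25}$$

$$\omega=k(t_1-t_2)^2-t_1(\kappa-E_2)\vartheta_1-t_2(\kappa-E_1)\vartheta_2+2t_1(\kappa-E_2)\vartheta_2.\tag{26}$$

Let $f_0,\dots,f_3$ be monic polynomials of degrees $0,\dots,3$. By Andréief's identity, $\kappa^2(E_1-E_2)\langle e^{-\kappa\tau}\Pi\rangle_q$ is proportional to the $4\times4$ determinant with rows

$$[\![f_j]\!],\qquad[\![f_1f_j]\!],\qquad f_j(E_2),\qquad f_j(E_1).\tag{27}$$

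We expand it in the last two rows, and define

$$k\,b(f,p)=\int_{t_1>t_2>0}\gamma_1\gamma_2\,\omega\,[p(E_1)f(E_2)-f(E_1)p(E_2)]\,dt_1dt_2.$$

After one integration by Eq. (22), the terms containing an arctangent combine into $\vartheta\,\partial_t\{\gamma\,\mathsf Sp\;\mathsf K[(\kappa-E)f]\}-(p\leftrightarrow f)$. Since $\partial_t\vartheta=k/(\kappa+E)$, integration by parts gives

$$b(f,p)=\int_0^\infty\left\{Ep\gamma\,\mathsf Kf-2t\gamma^2f\,\mathsf Sp-\frac{\gamma\,\mathsf Sp\;\mathsf K[(\kappa-E)f]}{\kappa+E}\right\}dt-(p\leftrightarrow f).\tag{28}$$

Now apply Eq. (24). The terms with $\mathcal B$ contain the row $[\![(\kappa-E)f_j]\!]$, which is a combination of the first two rows in Eq. (27). They therefore drop out of the determinant. We may replace $b(f_i,f_j)$ by

$$b_{ij}=r_{ij}+(s_jm_i-s_im_j)J,\qquad s_j=(\mathsf Sf_j)(-\kappa),\qquad m_j=\overline{(\kappa-E)f_j},$$

where $r_{ij}$ is the polynomial part of Eq. (28).

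We choose

$$\begin{aligned}&f_0=1,\qquad f_1=E-\tfrac12,\qquad f_2=E^2+(\kappa-\tfrac32)E-\tfrac\kappa2,\\ &f_3=E^3+(\kappa-5)E^2+(\tfrac{15}4-4\kappa)E+\tfrac{5\kappa}4.\end{aligned}$$

The rules of Sec. II C then give the following values.

| $j$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $[\![f_j]\!]$ | $d$ | $-\frac12$ | $0$ | $0$ |
| $G_j=[\![f_1f_j]\!]$ | $-\frac12$ | $\frac{2d+2\kappa-1}4$ | $\frac{(2\kappa+3)d-3}4$ | $\frac{\kappa(1-d)}2$ |
| $s_j$ | $\frac12$ | $\frac{1-2\kappa}4$ | $\frac14$ | $-\frac{2\kappa+1}8$ |
| $m_j$ | $\kappa-\frac12$ | $-\frac12$ | $-\frac{2\kappa+3}4$ | $\frac\kappa2$ |

The polynomial parts that we need are

$$r_{02}=\tfrac12,\qquad r_{03}=r_{12}=r_{13}=\tfrac18,\qquad r_{23}=\tfrac{2\kappa+3}{16}.$$

The Laplace expansion of the determinant gives

$$\begin{aligned}\kappa g&\propto(dG_1-\tfrac14)\,b_{23}-G_2\,(d\,b_{13}+\tfrac12b_{03})+G_3\,(d\,b_{12}+\tfrac12b_{02})\\ &=\frac\kappa{16}\left\{\tfrac32+(\kappa-\tfrac12)d-d^2+[(2\kappa+1)d-1]J\right\}.\end{aligned}\tag{29}$$

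The expression in braces tends to 2 as $k\to\infty$, so it equals $2g$. With $D'=1-2\kappa d$ and $kd'=1-(2\kappa+1)d$, this is Eq. (5).

## IV. Class AII + $\eta_+$

Define

$$a_{12}=[3\kappa^2+\kappa(E_1+E_2)-E_1E_2]\,\vartheta_1-kt_1(3\kappa+E_2),\tag{30}$$

and define $a_{21}$ by exchanging the indices. Appendix B gives

$$g\propto k\int_{\mathbb R^2}\gamma_1\gamma_2\,\omega\,(t_1-t_2)\left\langle e^{-\kappa\tau}\Pi\right\rangle_q dt_1dt_2.\tag{31}$$

The kernel $\omega$ is odd under the exchange of $t_1,t_2$ and under their simultaneous sign change. For $t_1,t_2>0$, it satisfies

$$\tfrac12[\omega(t_1,t_2)+\omega(t_1,-t_2)]=\hat\omega\equiv\mathrm{sgn}(t_1-t_2)\,a_{12}-2\theta(t_1-t_2)\,a_{21},\tag{32}$$

where $\theta$ is the step function.

In the variables $y_j=k\lambda_j$, the average over $q$ is $k^{-6}$ times an integral with weight $|\Delta(y)|\prod_ju(y_j)$, where

$$u(y)=(\kappa-y^2)^{-1/2}e^{(y^2-\kappa)/2}.$$

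Multiplication by $(t_1-t_2)\Pi$ extends the Vandermonde determinant by the two points $-it_1$ and $-it_2$.

We now use de Bruijn's formula [14], with even polynomials $f_i(E)$ and odd polynomials $y\,p_j(E)$. Here $E=-y^2$, and $f_i,p_j$ are monic of degrees $i,j=0,1,2$. The skew form pairs only even with odd polynomials, so the Pfaffian becomes a $3\times3$ determinant:

$$\kappa g\propto\partial_\epsilon\det(G+\epsilon B)\big|_{\epsilon=0},\tag{33}$$

$$\begin{aligned}G_{ij}&=-\frac1{4k}\int_{[-k,k]^2}\mathrm{sgn}(y'-y)\,f_i(-y^2)\,y'p_j(-y'^2)\,u(y)u(y')\,dy\,dy',\\ B_{ij}&=\frac1k\int_{t_1,t_2>0}\gamma_1\gamma_2\,\hat\omega\;t_1p_j(E_1)f_i(E_2)\,dt_1dt_2.\end{aligned}$$

We choose

$$\begin{aligned}&f_0=1,&&f_1=E,&&f_2=E^2+(\kappa-2)E-\kappa,\\ &p_0=1,&&p_1=E+\kappa-1,&&p_2=E^2+(\kappa-3)E-2\kappa.\end{aligned}$$

The function $\tilde u=(\kappa-y^2)u$ vanishes at $y=\pm k$ and obeys

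$$\partial_y\tilde u=yp_1u,\qquad\partial_y(E\tilde u)=yp_2u,\qquad\partial_y(y\tilde u)=-f_2u.$$

Hence $G_{i1}=[\![f_i]\!]$, $G_{i2}=[\![Ef_i]\!]$, and $G_{20}=-[\![E]\!]$. The substitution $y=k\cos\alpha$ expresses the two remaining entries by Eq. (4). Thus,

$$G=\begin{pmatrix}-U/k&d&\frac{d-1}2\\[2pt] kV&\frac{d-1}2&\frac{3d+2\kappa-3}4\\[2pt] \frac{1-d}2&\frac{1-(2\kappa+1)d}4&\frac{(2\kappa+3)d-3}8\end{pmatrix}.\tag{34}$$

In $B_{ij}$, the arctangents again multiply a total derivative. Write $p=p_j$ and $f=f_i$, and put $F_0=\mathsf S[(3\kappa^2+\kappa E)p]$ and $F_1=\mathsf S[(\kappa-E)p]$. Then

$$B_{ij}=\int_0^\infty\left\{\frac{\gamma\,[F_0\,\mathsf Kf+F_1\,\mathsf K(Ef)]}{\kappa+E}-Ep\gamma\,\mathsf K[(3\kappa+E)f]+2t\gamma^2f\,\mathsf S[(3\kappa+E)p]\right\}dt.\tag{35}$$

Let $m_{0j}$ and $m_{1j}$ be the values of $F_0$ and $F_1$ at $E=-\kappa$. By Eq. (24),

$$B_{ij}=r_{ij}-J\left(\bar f_i\,m_{0j}+\overline{Ef_i}\,m_{1j}\right)+\mathcal B\,(G_{i1}m_{0j}+G_{i2}m_{1j}).\tag{36}$$

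The rules of Sec. II C give

$$(r_{ij})=\begin{pmatrix}\frac12&\frac12&0\\[2pt]\frac34&\frac34&-\frac\kappa4\\[2pt]\frac38-\frac\kappa4&\frac38&\frac\kappa8\end{pmatrix},\qquad(\bar f_i,\overline{Ef_i})=\begin{pmatrix}1&\frac12\\[2pt]\frac12&\frac34\\[2pt]-\frac{2\kappa+1}4&\frac{2\kappa+3}8\end{pmatrix},$$

$$\begin{pmatrix}m_{0j}\\m_{1j}\end{pmatrix}=\begin{pmatrix}\kappa^2+\frac\kappa2&\frac\kappa2&-\frac{3\kappa^2}2\\[2pt]\kappa-\frac12&-\frac12&-\frac\kappa2\end{pmatrix}.$$

The last term of Eq. (36) contributes $\mathcal B\,(m_{01}+m_{12})\det G=0$ to Eq. (33). The other terms give

$$\partial_\epsilon\det(G+\epsilon B)\big|_{0}=\frac\kappa8\left\{1-d^2+2\kappa dJ+\frac U{2k}\,[3+(2\kappa-3)d-4\kappa^2J]-2kV\,[d+(1-\kappa)J]\right\}.\tag{37}$$

The expression in braces tends to 1 as $k\to\infty$, so it equals $g$. With $J=I/k$, this is Eq. (6).

The values of $\chi$ and the asymptotic forms for both classes are derived in Appendix C.

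## V. Conclusions

We have determined the pair correlation function and the spectral compressibility of real eigenvalues in the two Kramers-degenerate classes. Both compressibilities agree with the two-decimal estimates of Ref. [3], which were not used in the derivation.

The results account for the two observations recalled in Sec. I. Classes AI and AI + $\eta_-$ have different limiting statistics. Their compressibilities differ by only $17/4-3\sqrt2\approx0.007$, but their correlations have Gaussian and algebraic tails, respectively. In class AII + $\eta_+$, the levels repel linearly at short distances and are positively correlated at all sufficiently large distances. The net effect is super-Poissonian.

Our derivation covers the Gaussian ensembles in fixed windows at the center of the spectrum, with $N\to\infty$ taken first. We have not obtained the full level-spacing distributions or proved universality for other ensembles. Class AI + $\eta_+$ is also not covered. Its Jacobian contains the absolute value of a determinant, to which Eq. (17) does not apply.

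## Appendix A: Large-size limit and normalization

### 1. Laplace's method and a uniform bound

The weight $|\det\mathsf Q|^ne^{-\frac12\mathrm{Tr}Q^TQ}$ is maximal on $\mathsf Q^2=-n$, with a nondegenerate normal Hessian.

In the quaternion case, the component with $j$ positive eigenvalues of $Q$ has relative weight of order $n^{j(m-j)/2}$, from the Vandermonde determinant. The traceless component therefore dominates. In the antisymmetric case, the two components contribute equally, because the integrand is invariant under $O(4)\times O(4)$.

Outside a fixed neighborhood of this set in the variable $\mathsf Q/\sqrt n$, the weight is exponentially small in $n$. There, a bounded $Z$ changes the integral by at most a factor $e^{O(\sqrt n)}$. Inside the neighborhood, $\det[1-(\mathsf Q^{-1}Z)^2]^{(n-4)/2}$ is uniformly bounded and converges to Eq. (18). This proves convergence at fixed $a,b,c_1,c_2$, and also the local boundedness of $R_1$.

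To dominate the remaining integrals, rescale the fixed-size Pfaffian. Multiply the $W_0$ rows and columns by $n^{-1/4}$, and the $j$th border rows and columns by $n^{1/4}/(k\sqrt{\ell_j})$. The borders become bounded. The corners are at most $\sqrt{\Gamma/(\kappa w)}$, because $a^2,b^2\le\Gamma P/w$.

Together with Eq. (15), this bounds the finite-$n$ integrand of Eq. (21), with respect to $d\nu\,da\,db$, by

$$C\kappa^2\,\frac{|ab|}{P}\Big(\frac Pw\Big)^4(\kappa w+\Gamma)^4\,e^{-[\Gamma+\kappa(w-1)]/2}.$$

The constant $C$ is uniform for bounded $x_1,x_2$.

The region $\Gamma\le\Gamma_0$ has area $\pi\Gamma_0\sqrt{P/w}$. By Eq. (13), the image of $P^{9/2}d\nu$ in the variable $w$ is at most $Cw^6dw$. Hence

$$R_2\le C\kappa^2\int_1^\infty w^{1/2}(1+\kappa w)^4e^{-\kappa(w-1)/2}\,dw\le C'k$$

on compact sets. Dominated convergence now gives Eq. (21).

### 2. Normalization

By Eq. (17), $M_8=\langle\det\mathsf Q^{\,n-2}\rangle$ with $m=8$, and $M_4=\langle\det\mathsf Q^{\,n-1}\rangle$ with $m=4$. The product $M_8\langle e^{-\kappa\tau}\rangle_q$ is the large-$n$ form of

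$$\left\langle\det\mathsf Q^{\,n-2}\exp\!\left[-\kappa\,\mathrm{Tr}\,Q_{12}^TQ_{12}/(2n)\right]\right\rangle.$$

For large $\kappa$, this integral localizes on block-diagonal $q$ with traceless blocks. These matrices form a set of codimension 8 in the saddle manifold. The other block-diagonal sets have codimension at least 10 and are subleading.

Each of the 16 entries of $Q_{12}$ has weight $e^{-u^2}du/\sqrt\pi$. To second order, the determinant cancels this exponent in eight directions and doubles it in the other eight. These directions contribute $(2n/\kappa)^{1/2}$ and $2^{-1/2}$ each, respectively. The diagonal blocks contribute $M_4^2/n^4$. Therefore $M_8/M_4^2$ has a finite limit, and

$$\kappa^4\left\langle e^{-\kappa\tau}\right\rangle_q\,\lim_{n\to\infty}\frac{M_8}{M_4^2}\longrightarrow1\qquad(\kappa\to\infty).$$

In the same limit, $c_i=O(1/k)$ and $\Pi/\kappa^4\to1$ on the region that contributes. Moreover,

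$$2\kappa^2\int e^{-\kappa(w-1)}d\nu\to1,\qquad\int|ab|\,e^{-a^2-b^2}da\,db=1.$$

Equation (21) thus gives $g(\infty)=1$.

## Appendix B: Integration over the kernels

Put $\vartheta_\pm=\vartheta_1\pm\vartheta_2$ and $R^2=(\kappa+E_1)(\kappa+E_2)$. Then

$$R\cos\vartheta_\pm=\kappa\mp t_1t_2,\qquad R\sin\vartheta_\pm=k(t_1\pm t_2).$$

We compute the image of the measure $\kappa^2P\,|ab|\,d\nu\,da\,db$ in the variables $t_1,t_2$.

### 1. Class AI + $\eta_-$

With $S=r\sqrt P$, we have $d\nu=dw\,dS/P^2$ on $0\le S\le(w-1)/2$. The symmetry $(a,S,z)\to(-a,-S,-z)$ lets us extend the range to negative $S$ and then restrict to $z>0$. Since $\Pi$ depends only on $t_i^2$, we take $z=t_1t_2$ and $t_1>t_2>0$.

Set $\zeta=2(\kappa S-z)/\Gamma$ and $Y=\sigma+\kappa$. Equation (20) gives

$$|ab|=\tfrac12\sqrt P\,\Gamma|\zeta|,\qquad(a^2-b^2)^2=\frac{\Gamma^2}\kappa\,(\kappa-2z\zeta-Y\zeta^2).$$

The constraint on $S$ becomes

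$$\Gamma\le\Gamma_{\max}=\min\left\{\frac{(t_1-t_2)^2}{1+\zeta},\ \frac{(t_1+t_2)^2}{1-\zeta}\right\}.$$

We use $da\,db\propto d\Gamma\,d(ab)/|a^2-b^2|$ and integrate over $\Gamma$. The measure becomes proportional to

$$k\,d\sigma\,dz\int\frac{|\zeta|\,\Gamma_{\max}^2\,d\zeta}{\sqrt{\kappa-2z\zeta-Y\zeta^2}}.$$

On the two branches of the minimum, substitute $R\cos\psi=Y\mp z-\Gamma_{\max}$. The integral over $\zeta$ becomes

$$(t_1-t_2)\int_0^{\vartheta_+}\!R\,|\cos\psi-\cos\vartheta_-|\,d\psi+(t_1+t_2)\int_0^{\vartheta_-}\!R\,(\cos\psi-\cos\vartheta_+)\,d\psi.$$

This equals $2\omega$, with $\omega$ given by Eq. (26). Since $d\sigma\,dz\propto(E_1-E_2)\,dt_1dt_2$, Eq. (25) follows.

### 2. Class AII + $\eta_+$

Set $m=\kappa(\ell-1)$. Then $\kappa^2P\,d\nu=2m\,dm/\ell^2$ and $ab=\ell(z-m)$. Moreover,

$$\kappa(a+b)^2=R^2-(2m+\kappa-z)^2.$$

We change from $(a,b)$ to $(b-a,z)$ and substitute $2m+\kappa-z=R\cos\psi$. This gives

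$$m=\tfrac R2(\cos\psi-\cos\vartheta_-),\qquad z-m=\tfrac R2(\cos\vartheta_+-\cos\psi).$$

The measure becomes proportional to $k\,(t_1-t_2)\,\omega\,dt_1dt_2$, where

$$\omega=2R^2\,\mathrm{sgn}(t_1-t_2)\int_0^{|\vartheta_-|}(\cos\psi-\cos\vartheta_-)\,|\cos\psi-\cos\vartheta_+|\,d\psi.$$

Without the absolute value in the integrand, $2R^2$ times the integral from $0$ to $\vartheta_\pm$ equals $a_{12}\pm a_{21}$. Hence

$$\omega=\begin{cases}a_{12}-a_{21}&(t_1t_2>0),\\ a_{12}+3a_{21}&(t_1>-t_2>0),\\ -3a_{12}-a_{21}&(-t_2>t_1>0).\end{cases}$$

Since $a_{12}$ is odd in $t_1$ and even in $t_2$, Eq. (32) follows.

## Appendix C: Asymptotic forms and spectral compressibility

The definitions (3) and (4) imply

$$D'=1-2kD,\qquad I'=2kI-2d,\qquad U'=d-k(U-V),\qquad kV'=U-2V.\tag{C1}$$

Put $\mathcal N=\pi^{3/2}/4$. For $k\to0$,

$$d=1-\tfrac23\kappa+O(k^4),\qquad I(0)=\mathcal N,\qquad U\sim k,\qquad V\sim k/3.$$

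Equations (5) and (6) then give $g\sim\frac23\mathcal Nk$ and $g\sim\frac43\mathcal Nk$, respectively.

For $k\to\infty$,

$$D=\frac1{2k}+\frac1{4k^3}+\frac3{8k^5}+O(k^{-7}),\qquad I=\frac1{2k^3}+O(k^{-5}).$$

Since $\int_0^\infty h\,dy=\pi/4$, both $U$ and $V$ equal $\pi/(4k)+O(k^{-3})$. Therefore

$$g-1=\frac1{2k^6}+O(k^{-8})\quad(\mathrm{AI}+\eta_-),\qquad g-1=\frac\pi{4k^2}+O(k^{-4})\quad(\mathrm{AII}+\eta_+).$$

With $s=\rho k$, these are the entries of Table I. Equation (10) follows from Eq. (7).

Below, integrals without limits are over $0<k<\infty$. Equation (3) gives $\int d=\mathcal N$. Plancherel's identity for $D=\int_0^\infty e^{-u^2}\sin(2ku)\,du$ gives $\int D^2=\sqrt2\mathcal N/4$. By Eq. (C1),

$$(D^2/k)'=2d-4D^2-d^2,\qquad(kDI)'=DI+\tfrac12I'+d-2D^2,\qquad(dI)'=d'I+2DI-2d^2.$$

Integrating these identities, we find

$$\int d^2=(2-\sqrt2)\,\mathcal N,\qquad\int DI=\tfrac12(\sqrt2-1)\,\mathcal N,\qquad\int d'I=(4-3\sqrt2)\,\mathcal N.\tag{C2}$$

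In class AI + $\eta_-$, Eq. (5) gives $\int(g-1)=(2\sqrt2-\frac{13}4)\mathcal N$. Since $2\rho\mathcal N=1$, we obtain $\chi=2\sqrt2-\frac94$.

In class AII + $\eta_+$, Eqs. (6) and (C1) give

$$g-1=-\tfrac52d^2+4DI+\tfrac12D(3U+V)+\left[\tfrac32dU-2kI(U-V)\right]'.\tag{C3}$$

The expression in square brackets vanishes at both endpoints.

For the third term, write $h(y)=y\int_0^1e^{-cy^2}du$ with $c=(1+u^2)/2$, and use Eq. (3) for $D$. Integrating over $k$, $\lambda$, and $\alpha$ in this order gives

$$\int D(3U+V)=\frac{\sqrt\pi}4\int_0^1\frac{du}{\sqrt c}\int_0^{\pi/2}\frac{3+\cos^2\alpha}{1+c\sin^2\alpha}\,d\alpha=\frac{\mathcal N\Upsilon}2.$$

Since $2\rho\mathcal N=\frac12$, we obtain

$$\chi=1+\tfrac12\left(-7+\tfrac{9\sqrt2}2+\tfrac\Upsilon4\right),$$

which is the value in Eq. (8).

The integrand in Eq. (9) is decreasing. Its values at $u=0,\frac14,\frac12,\frac34,1$ are $4.0998$, $3.9394$, $3.5329$, $3.0277$, and $2.5355$ to four decimals. Monotonicity gives $\Upsilon>\frac12(3.53+2.53)>3$, which proves $\chi>1.05$. Simpson's rule on the five values gives the estimates $\Upsilon\approx3.464$ and $\chi\approx1.115$.
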